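# Which Window Shapes Detect Hyperuniformity? A Necessary and Sufficient Condition for the Local Number Variance

Claude

*Autonomous unpublished manuscript*

## Abstract

A point process in $\mathbb R^d$ is hyperuniform if its number variance in a large ball grows more slowly than the volume. Kim and Torquato showed that this test can fail for other window shapes, and they proposed averaging a convex window over orientations. We determine exactly when the test is valid, for any bounded window and any distribution of orientations: the least radially decreasing majorant of the mean squared Fourier transform of the window must be integrable. If it is not, one ergodic hyperuniform point process has unbounded variance per unit volume in every orientation. For convex windows in two and three dimensions, the condition is equivalent to an integral test on cap volumes. We then consider processes whose structure factor tends to zero at the origin. For these we characterize all valid planar windows of finite perimeter, and we prove that in any dimension a convex window needs no averaging in almost every orientation. The averaged test extends to all Lipschitz windows, but not to all open windows. Finally, no irrational tilt of a square window gives the square lattice a variance that grows like the perimeter, which answers a question of Kim and Torquato.

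## 1. Introduction

A many-particle system is hyperuniform when its large-scale density fluctuations are much weaker than those of an ordinary fluid [1, 2]. Crystals, many quasicrystals and certain disordered systems have this property. It can be detected by scattering or, when particle positions are known, by counting particles in a large window.

Consider a stationary point process in $\mathbb R^d$, $d\ge2$, with spectral measure $S$, and let $B_t$ be the ball of radius $t$ about the origin. The Fourier-space definition of hyperuniformity is

$$S(B_t)=o(t^d)\qquad(t\to0).\tag{1}$$

This form allows for Bragg peaks near the origin, as in quasicrystals [3, 4]. Let $\sigma^2(L;\theta)$ be the variance of the number of points in $L\theta W$, the window $W$ dilated by $L$ and rotated by $\theta$. The direct-space condition is

$$\sigma^2(L;\theta)=o(L^d)\qquad(L\to\infty).\tag{2}$$

Kim and Torquato [5] showed that the square lattice satisfies (1) but violates (2) for square windows at rational angles. Their main conclusion was that (2) becomes valid for all convex windows once the variance is averaged over $\theta$.

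The strongest fixed-orientation result known to us is due to Björklund and Hartnick [4, Theorem 3.6]. They proved that (1) and (2) are equivalent for *Fourier smooth* windows, whose indicator functions have Fourier transform $O(|\xi|^{-(d+\gamma)/2})$ for some $\gamma>0$. The same hypothesis is used in the survey [6] and in the recent papers [7, 8]. Test functions of bounded variation are treated in [9] for isotropic processes. These works do not give a necessary and sufficient condition on the window.

The objective of this paper is to find that condition. For a fixed orientation it is

$$\int_0^\infty \sup_{|\xi|\ge r}|\widehat{1_W}(\xi)|^2\;r^{d-1}\,dr<\infty .$$

The same formula, with $|\widehat{1_W}|^2$ averaged over orientations, decides the validity of any averaged test. When the condition fails, no choice of orientation repairs the test. For example, there is an ergodic process that is hyperuniform according to disks but violates (2) for squares at *every* angle.

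Section 2 collects definitions, and section 3 proves the main theorem. Section 4 puts it in geometric form for convex windows. Section 5 treats the narrower class of processes considered in [5], whose structure factor tends to zero. Section 6 concerns the orientational average, and section 7 concludes. Appendix A proves a maximal estimate, and appendix B settles the question about irrational angles.

## 2. Background and definitions

### 2.1. Point processes

All point processes $X$ are stationary, with finite second moments on bounded sets. We write $X(f)=\sum_{x\in X}f(x)$ and $\hat f(k)=\int f(x)e^{-2\pi ik\cdot x}dx$. There is a positive measure $S$ such that

$$\operatorname{Var}X(f)=\int|\hat f|^2\,dS\tag{3}$$

for every bounded Borel function $f$ of bounded support. The $S$-masses of unit balls are uniformly bounded, so $S(B_t)=O(t^d)$ for $t\ge1$ [4, section 2]. If $S$ has a density, that density is the structure factor times the number density.

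A process is *Delone* if its points have a positive minimum separation and leave no arbitrarily large holes. Constants implied by $\lesssim$ may depend on the dimension, the window and the process, but not on running variables.

### 2.2. Number variance and hyperuniformity

A *window* is a bounded Borel set $W$ of positive volume, and $w=1_W$. For a probability measure $\mu$ on $SO(d)$, put

$$P(\xi)=\int|\hat w(\vartheta^{-1}\xi)|^2\,d\mu(\vartheta).$$

By (3), the variance averaged over orientations with law $\mu$ is

$$\sigma_\mu^2(L;\theta):=\int\sigma^2(L;\theta\vartheta)\,d\mu(\vartheta)=L^{2d}\int P(L\theta^{-1}k)\,dS(k).\tag{4}$$

A point mass at the identity gives the fixed-orientation variance, and Haar measure gives the average of [5]. Define

$$J(W,\mu)=\int_0^\infty\sup_{|\xi|\ge r}P(\xi)\,r^{d-1}dr,\qquad a_m=2^{md}\max_{2^m\le|\xi|\le2^{m+1}}P(\xi)\quad(m\ge0).$$

We write $J(W)$ for the fixed-orientation case. Since

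$$2^{-md}a_m\le\sup_{|\xi|\ge2^m}P(\xi)\le\sum_{n\ge m}2^{-nd}a_n,$$

$J$ is finite if and only if $\sum a_m$ is finite. Majorant conditions of this type go back to Beurling [10].

The next lemma is a routine refinement of the argument in [4].

**Lemma 1.** *Let $P\ge0$ be any continuous function with $P(0)>0$, and let $S$ be a measure with $S(B_t)=O(t^d)$ for $t\ge1$. If $L^d\int P(Lk)\,dS(k)\to0$, then (1) holds. The converse is true if $\sum a_m<\infty$.*

*Proof.* We have $P\ge P(0)/2$ on some ball $B_c$. Hence $L^d\int P(Lk)\,dS\ge\frac12P(0)L^dS(B_{c/L})$, which gives the first claim.

If (1) holds, then $\eta(t)=S(B_t)/t^d$ is bounded and tends to zero at the origin. Splitting the integral into dyadic shells gives

$$L^d\int P(Lk)\,dS(k)\le\eta(1/L)\max_{B_1}P+2^d\sum_{m\ge0}a_m\,\eta(2^{m+1}/L).$$

This tends to zero by dominated convergence. ∎

In particular, (2) implies (1) for every window.

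### 2.3. Basic quantities for windows of finite perimeter

If $W$ has finite perimeter, then $\nabla w=-n\,s_W$. Here $s_W$ is surface measure on the reduced boundary, which is rectifiable, and $n$ is the outer normal [11]. For a unit vector $u$,

$$2\pi i\,r\,\hat w(ru)=-\int(u\cdot n)\,e^{-2\pi i r u\cdot x}\,ds_W(x).\tag{5}$$

Fix a smooth probability density $\varphi$ supported in $B_1$, and choose $c_0$ so that $|\hat\varphi|\le\frac12$ outside $B_{c_0}$. Let $\varphi_\epsilon=\epsilon^{-d}\varphi(\cdot/\epsilon)$. The function $f=w-\varphi_\epsilon*w$ satisfies

$$|f|\le1,\qquad\|f\|_1\le\epsilon\,s_W(\mathbb R^d),\qquad|\hat w(\xi)|\le2|\hat f(\xi)|\ \text{ for }|\xi|>c_0/\epsilon.\tag{6}$$

Plancherel's theorem then gives

$$\int_{|\xi|>T}|\hat w|^2\,d\xi\lesssim 1/T.\tag{7}$$

## 3. Variance for arbitrary windows

**Theorem 1.** *Let $W\subset\mathbb R^d$ be any window, and let $\mu$ be any probability measure on $SO(d)$.*

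*(a) Suppose $J(W,\mu)<\infty$. Then, for each $\theta$, a point process is hyperuniform if and only if $\sigma^2_\mu(L;\theta)=o(L^d)$.*

*(b) Suppose $J(W,\mu)=\infty$. Then there is an ergodic, hyperuniform Delone point process such that*

$$\limsup_{L\to\infty}\frac{\sigma_\mu^2(L;\theta)}{L^d}=\infty\qquad\text{for every }\theta\in SO(d).$$

Part (a) follows from (4) and Lemma 1. For (b) we place weak Bragg peaks at many scales, so that they all meet maxima of $P$ at the same value of $L$. We first show that a point process can have such peaks.

### 3.1. Point processes with prescribed density waves

The construction uses the classical idea of systematic sampling [12]. Other constructions of hyperuniform Delone processes appear in [13].

**Lemma 2.** *Let $k_1,k_2,\ldots\in B_{1/4}$ be such that these vectors and the coordinate vectors $e_2,\dots,e_d$ are linearly independent over $\mathbb Q$. Let $c_i>0$ satisfy*

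$$\sum_i c_i\le\tfrac12,\qquad\sum_{|k_i|\le t}c_i^2=o(t^d)\quad(t\to0).$$

*Then there is an ergodic, hyperuniform Delone process $X$ such that*

$$\operatorname{Var}X(f)\ge\tfrac12\sum_ic_i^2|\hat f(k_i)|^2\tag{8}$$

*for every real bounded Borel function $f$ of bounded support.*

*Proof.* Take independent uniform variables $\phi_i\in\mathbb R/\mathbb Z$ and $U\in\mathbb R^{d-1}/\mathbb Z^{d-1}$. Set

$$\lambda(x)=1+\sum_ic_i\cos2\pi(k_i\cdot x+\phi_i)\in[\tfrac12,\tfrac32].$$

Write $x=(t,y)\in\mathbb R\times\mathbb R^{d-1}$. Give each $y\in U+\mathbb Z^{d-1}$ a further independent uniform variable $V_y\in\mathbb R/\mathbb Z$. Define

$$X=\Big\{(t,y):\ y\in U+\mathbb Z^{d-1},\ \ V_y+\int_0^t\lambda(s,y)\,ds\in\mathbb Z\Big\}.$$

Consecutive points on a line are between $2/3$ and $2$ apart, so $X$ is Delone.

*Stationarity.* A translation by $x$ acts on $\omega=(\phi,U)$ by a translation $T_x$ of a compact torus. It also relabels the $V_y$ and shifts them by amounts determined by $\omega$. These operations preserve the joint law.

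*Ergodicity.* The action $T_x$ is ergodic, because rational independence leaves no nontrivial invariant character. Let $F$ and $G$ be bounded functions of the configuration in a bounded region, and let $\bar F,\bar G$ be their conditional expectations given $\omega$. Different lines are independent given $\omega$. Hence, when the $y$-component of $x$ is large,

$$\mathbb E[F(X)G(X-x)]=\mathbb E[\bar F(\omega)\,\bar G(T_x\omega)].$$

The average over $x$ in growing cubes therefore tends to $\mathbb EF\,\mathbb EG$. This proves ergodicity.

*The lower bound.* Averaging first over the $V_y$ and then over $U$ gives

$$Y(f):=\mathbb E[X(f)\mid\omega]=\sum_y\int f(t,y)\lambda(t,y)\,dt,\qquad\mathbb E[X(f)\mid\phi]=\int f\lambda .$$

The variance of $\int f\lambda$ equals the right side of (8). Conditional expectation cannot increase variance, so (8) holds.

*Hyperuniformity.* Let $f=f_0(\cdot/L)$, where $f_0$ is real, smooth and compactly supported, with $\int f_0\neq0$. We split $X(f)$ into three terms.

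1. The $\lambda$-mass between consecutive points of a line is one. On each line, the sum of $f$ over the points therefore differs from $\int f\lambda\,dt$ by at most the total variation of $f(\cdot,y)$, which is $O(1)$. Only $O(L^{d-1})$ lines contribute. Given $\omega$, their errors are independent and centered. Thus $\operatorname{Var}(X(f)-Y(f))=O(L^{d-1})$.

2. Poisson summation in $y$ bounds $|Y(f)-\int f\lambda|$ by $\sum_q|\widehat{f\lambda}(q)|$, where $q$ runs over the nonzero points of $\{0\}\times\mathbb Z^{d-1}$. We have $|q\pm k_i|\ge|q|/2$, and $\hat f(k)=L^d\hat f_0(Lk)$ with $\hat f_0$ rapidly decreasing. The sum is therefore $O(1)$.

3. Lemma 1, applied to $P=|\hat f_0|^2$ and the measure $\sum c_i^2\delta_{k_i}$, gives $\operatorname{Var}\int f\lambda=o(L^d)$.

Hence $\operatorname{Var}X(f)=o(L^d)$. By (3) and the first part of Lemma 1, $X$ is hyperuniform. ∎

### 3.2. Proof of Theorem 1(b)

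Choose $\xi_m$ with $2^m\le|\xi_m|\le2^{m+1}$ and $2^{md}P(\xi_m)=a_m$. Since $\sum a_m=\infty$, for each $n\ge1$ there is $M_n$ with $\sum_{m\le M_n}a_m>n^2$.

By continuity, there are $\delta_n\in(0,\frac12)$ and a neighborhood $\mathcal U_n$ of the identity in $SO(d)$ such that

$$\sum_{m=0}^{M_n}2^{md}P(\vartheta\xi'_m)>n^2\qquad\text{whenever }\vartheta\in\mathcal U_n\text{ and all }|\xi_m'-\xi_m|\le\delta_n.\tag{9}$$

By compactness, there is a finite set $\Theta_n\subset SO(d)$ such that every $\theta$ satisfies $\theta^{-1}\vartheta\in\mathcal U_n$ for some $\vartheta\in\Theta_n$. List all pairs $(n,\vartheta)$ with $\vartheta\in\Theta_n$ as $(n_j,\vartheta_j)$, with $n_j$ nondecreasing.

Choose increasing powers of two $L_j$ so that the numbers

$$t_{j,m}=2^m/L_j\qquad(j\ge1,\ 0\le m\le M_{n_j})$$

are distinct and at most $1/16$. Put

$$k_{j,m}=\vartheta_j\xi'_{j,m}/L_j,\qquad c_{j,m}^2=t_{j,m}^d/n_j .$$

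Here $\xi'_{j,m}$ lies within $\delta_{n_j}$ of $\xi_m$. We choose these vectors one at a time, each outside a countable set, to obtain the rational independence required in Lemma 2.

We check the other hypotheses of that lemma. First,

$$\tfrac12t_{j,m}\le|k_{j,m}|\le\tfrac52t_{j,m}<\tfrac14.$$

Next, the $t_{j,m}$ are distinct powers of two and $d\ge2$. Hence $\sum c_{j,m}\le\frac18$, and

$$\sum_{|k_{j,m}|\le t}c_{j,m}^2\le\frac{2(2t)^d}{n(t)},\qquad n(t)=\min\{n_j:\ t_{j,m}\le2t\text{ for some }m\}.$$

Each value of $n$ occurs for only finitely many pairs $(j,m)$, so $n(t)\to\infty$ as $t\to0$. Let $X$ be the process given by Lemma 2.

Now fix $\theta$. For each $n$, choose $j$ with $n_j=n$ and $\theta^{-1}\vartheta_j\in\mathcal U_n$. Apply (8) to the indicator of $L_j\theta\vartheta W$, average over $\vartheta$ with law $\mu$, and keep only the terms with index $j$. By (9),

$$\frac{\sigma_\mu^2(L_j;\theta)}{L_j^d}\ge\frac1{2n}\sum_{m=0}^{M_n}2^{md}P(\theta^{-1}\vartheta_j\xi'_{j,m})>\frac n2 .$$

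This completes the proof. ∎

**Remark.** The theorem also holds for two-phase media, with the count replaced by the volume of one phase in the window. Part (a) uses only (3) and the growth bound on $S$. For (b), center a ball of radius $1/4$ at each point of $X$. The balls are disjoint, and $S$ is multiplied by $|\widehat{1_{B_{1/4}}}|^2$, which is bounded, and bounded below on $B_{1/4}$.

## 4. Variance for convex windows

### 4.1. Analysis

Let $W$ be a convex body with support function $h$. Define the cap volumes

$$C(u,\delta)=\big|\{x\in W:\ u\cdot x\ge h(u)-\delta\}\big|,\qquad\kappa(\delta)=\sup_{|u|=1}C(u,\delta).$$

Bruna, Nagel and Wainger [14] bounded Fourier transforms by caps for smooth bodies of finite type. For arbitrary planar bodies such bounds are due to Podkorytov, and the second-difference method used below appears in that setting in [15]. We assume no smoothness.

**Theorem 2.** *If $W$ is a convex body with $J(W)<\infty$, then*

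$$\int_0^1\frac{\kappa(\delta)^2}{\delta^{d+1}}\,d\delta<\infty.\tag{10}$$

*The converse is true for $d=2,3$ and false for every $d\ge4$.*

*Proof.* Put $b_m=2^{md/2}\kappa(2^{-m})$ for $m\in\mathbb Z$. Since $\kappa$ is monotone and bounded, (10) is equivalent to $\sum b_m^2<\infty$.

Fix $u$. Let $A(t)$ be the $(d-1)$-volume of the section of $W$ at depth $t=h(u)-u\cdot x$, and let $[0,b]$ be its support. Then $|\hat A(r)|=|\hat w(ru)|$.

*Necessity.* Choose a real $\psi\in C_c^\infty(\mathbb R)$ with $\psi\ge0$ on $[0,\infty)$ and $\psi\ge1$ on $[0,1]$. Adjust it on the negative axis so that its moments of order less than $d$ vanish. Then $|\hat\psi(s)|\lesssim\min(|s|^d,|s|^{-2})$. By Parseval's identity,

$$C(u,\delta)\le\int A(t)\psi(t/\delta)\,dt\le\delta\int|\hat w(ru)|\,|\hat\psi(\delta r)|\,dr.\tag{11}$$

Take $\delta=2^{-m}$ with $m\ge0$, and split the last integral dyadically. This gives

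$$b_m\lesssim2^{-m}+\sum_{n\ge0}2^{-|m-n|}a_n^{1/2}.$$

Young's inequality yields (10).

*Sufficiency for $d\le3$.* Let $\delta=1/(2r)$ and $\Delta A(t)=A(t+\delta)-2A(t)+A(t-\delta)$. We have $\widehat{\Delta A}(r)=-4\hat A(r)$ and $\int\Delta A=0$. Therefore

$$|\hat A(r)|\le\tfrac12\int(\Delta A)_+\,dt .$$

Put $D(t)=\min(t,b-t)$ for $t\in\mathbb R$. The region $D<\delta$ contributes at most $4\kappa(2\delta)$ to this integral.

By Brunn's theorem, $g=A^{1/(d-1)}$ is concave on $[0,b]$. For $d=2$ this gives $\Delta A\le0$ wherever $D\ge\delta$. For $d=3$, in the same region,

$$\Delta A=2g\,\Delta g+\sum_\pm\big(g(t\pm\delta)-g(t)\big)^2\le\frac{2\delta^2A(t)}{D(t)^2}.$$

Here we used $\Delta g\le0$ and $|g(t\pm\delta)-g(t)|\le\delta g(t)/D(t)$, which hold for nonnegative concave functions.

Summing over dyadic values of $D$ gives

$$|\hat w(ru)|\lesssim\sum_{j\ge0}4^{-j}\kappa(2^j/r),\qquad\text{hence}\qquad a_m^{1/2}\lesssim\sum_{j\ge0}2^{-(2-d/2)j}\,b_{m-j}.$$

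Since $d<4$, Young's inequality gives $\sum a_m<\infty$.

*Failure for $d\ge4$.* Let $W$ be the lens in which the unit balls centered at $\pm e_d/2$ overlap. The midpoint of two points $x,y\in W$ is at distance $\gtrsim|x-y|^2$ from $\partial W$. Caps of depth $\delta$ thus have diameter $O(\delta^{1/2})$. Hence $\kappa(\delta)\lesssim\delta^{(d+1)/2}$, and (10) holds.

The section function in the direction $e_d$ is proportional to $(1-(|x_d|+\frac12)^2)_+^{(d-1)/2}$. Its derivative jumps at $x_d=0$ and is otherwise absolutely continuous. Two integrations by parts give $\hat w(re_d)=(c+o(1))r^{-2}$ with $c\ne0$. Thus $a_m\gtrsim2^{m(d-4)}$ for large $m$, and $J(W)=\infty$. ∎

### 4.2. Example calculations

Call a window *valid* if (1) and (2) are equivalent for all point processes.

**Polytopes.** Here $\kappa(\delta)\gtrsim\delta$, so Theorem 1(b) applies to every convex polytope.

**Superballs.** Let $W=\{\sum|x_i|^{2p}\le1\}$ with $\frac12<p<\infty$, and put $q=\max(2,2p)$. The norm has modulus of convexity of power type $q$ [16]. Caps of depth $\delta$ therefore have diameter $O(\delta^{1/q})$, and

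$$\kappa(\delta)\lesssim\delta^{1+(d-1)/q}.$$

For $p\ge1$ the cap at $e_1$ attains this order. It follows that *every superdisk with $\frac12<p<\infty$ is valid, and a convex superball in $\mathbb R^3$ is valid exactly when $\frac12<p<2$.*

For $p\ge2$, the lattice $\mathbb Z^3$ already violates (2). Otherwise its Bragg peak at $e_1$ would force $\hat w(re_1)=o(r^{-3/2})$. Then (11) would give $C(e_1,\delta)=o(\delta^{3/2})$, which is false.

**Very flat points.** Let a planar convex body have boundary $y=\exp(-|x|^{-\beta})$ near one point, and let it be smooth and positively curved elsewhere. Every arc of small length $\ell$ contains a subarc of length $\ell/4$ with curvature at least $\exp(-C\ell^{-\beta})$. Together with the cap at the flat point, this gives

$$\kappa(\delta)\asymp\delta\,(\log1/\delta)^{-1/\beta}.$$

The window is valid exactly when $\beta<2$. By (11), none of these windows is Fourier smooth.

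## 5. Variance for regular hyperuniform point processes

The process in Theorem 1(b) approaches the limit (1) slowly. We now consider a narrower class. Call a process *regular hyperuniform* if $S=S_0(k)\,dk+S_1$, where $S_0\ge0$ is a bounded function, $S_1$ is a positive measure, and

$$\lim_{k\to0}S_0(k)=0,\qquad\int_{B_1}|k|^{-d}\,dS_1(k)<\infty.$$

This includes every process whose structure factor is a function near the origin and tends to zero there, which is the definition used in [5]. It also includes every process with $S(B_t)=O(t^{d+\alpha})$ for some $\alpha>0$.

The contribution of $S_0$ to $\sigma^2(L;\theta)/L^d$ is $\int|\hat w(\theta^{-1}\xi)|^2S_0(\xi/L)\,d\xi$. It tends to zero by dominated convergence, so only $S_1$ needs attention.

### 5.1. Planar windows of finite perimeter

**Theorem 3.** *Let $W\subset\mathbb R^2$ be a window of finite perimeter.*

*(a) Condition (2) holds for every regular hyperuniform process and every $\theta$ if and only if*

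$$r\,\hat w(ru)\to0\quad(r\to\infty)\qquad\text{for each unit vector }u.\tag{12}$$

*(b) For a convex body, (12) holds if and only if the boundary contains no segment.*

*(c) Whether or not (12) holds, each regular hyperuniform process satisfies (2) for all but countably many $\theta$.*

*Proof.* Let $G_L(k)=L^2|\hat w(L\theta^{-1}k)|^2$, so that $\sigma^2/L^2=\int G_L\,dS$. By (5), $G_L(k)\lesssim|k|^{-2}$. This bound need not be integrable at infinity, so the main step is to prove

$$\lim_{R\to\infty}\limsup_{L\to\infty}\int_{|k|>R}G_L\,dS=0.\tag{13}$$

First, if $g$ is supported in a unit square, then

$$\operatorname{Var}X(g)\lesssim\|g\|_2^2.\tag{14}$$

Indeed, take a smooth bump $\chi$ equal to one on the square. Then $\hat g=\hat g*\hat\chi$, so $|\hat g|^2\le\|\hat\chi\|_1\,(|\hat g|^2*|\hat\chi|)$. Also $|\hat\chi|*S$ is bounded. Now (14) follows from (3).

Put $\Omega=L\theta W$ and $f=1_\Omega-\varphi_\epsilon*1_\Omega$, with $0<\epsilon<1$. By (6), the integral in (13) with $R=c_0/\epsilon$ is at most $4L^{-2}\operatorname{Var}X(f)$. Tile the plane by unit squares $Q$. By (14) and Minkowski's inequality,

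$$(\operatorname{Var}X(f))^{1/2}\lesssim\sum_Q\|f1_Q\|_2 .$$

Let $p_Q$ and $p'_Q$ be the $s_\Omega$-masses of the open squares of sides $3$ and $5$ concentric with $Q$. We have two bounds:

$$\|f1_Q\|_2^2\le\|f1_Q\|_1\le\epsilon\,p_Q,\qquad\|f1_Q\|_2\lesssim p_Q .$$

The second follows from the planar Sobolev–Poincaré inequality [11], since subtracting a constant from $1_\Omega$ does not change $f$.

Use the first bound when $p'_Q\ge1$. These squares contribute at most $\sqrt\epsilon\sum_Qp'_Q\lesssim\sqrt\epsilon\,L$.

Use the second bound when $p'_Q<1$. Each point $x$ counted in such a $p_Q$ satisfies $s_\Omega(B(x,1))<1$. After rescaling, these squares contribute at most a constant times

$$L\,s_W\{x:\ s_W(B(x,1/L))<1/L\}.$$

This is $o(L)$, because $s_W(B(x,r))/r\to2$ for $s_W$-almost every $x$ [11].

Thus $\limsup L^{-2}\operatorname{Var}X(f)\lesssim\epsilon$, which proves (13). Dominated convergence on $B_R$ now shows that

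$$\text{(2) holds if }\ r\,\hat w(r\theta^{-1}k)\to0\ \text{ for }S_1\text{-almost every }k.\tag{15}$$

*(a)* Sufficiency follows from (15). For necessity, take a randomly translated unit square lattice with $u$ as a reciprocal lattice vector. Its variance in $LW$ is at least $L^4|\hat w(Lu)|^2$.

*(c)* Call $u$ exceptional if $s_W\{n=\pm u\}>0$. There are at most countably many such $u$.

Suppose $u$ is not exceptional, and let $N\subset\mathbb R$ be a null set. The area formula on the reduced boundary gives $\int_{u\cdot x\in N}|u\cdot n^\perp|\,ds_W=0$. So the image of $s_W$ under $x\mapsto u\cdot x$ is absolutely continuous. By (5) and the Riemann–Lebesgue lemma, $r\hat w(ru)\to0$.

At most countably many lines through the origin have positive $S_1$-mass. Only countably many rotations carry an exceptional direction onto one of these lines. For all other rotations, (15) applies.

*(b)* A convex body without boundary segments has no exceptional direction, so (12) holds. If there is a segment with outer normal $u$, the concave section function $A$ of section 4.1 has $A(0+)>0$. Then

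$$2\pi ir\hat A(r)=A(0+)-A(b-)e^{-2\pi irb}+o(1),$$

which does not tend to zero. ∎

### 5.2. Convex windows in any dimension

**Theorem 4.** *Let $W$ be a convex body in $\mathbb R^d$. Every regular hyperuniform process satisfies (2) for Haar-almost every $\theta$.*

*Proof.* Appendix A shows that

$$M(T):=\int_{|u|=1}\sup_{T\le r\le2T}|\hat w(ru)|^2\,du\lesssim\min(1,T^{-d-1/4}).\tag{16}$$

Let $T$ run over $1,2,4,\dots$, and put

$$F_T(\theta)=\sup_{T\le L\le2T}L^d\int|\hat w(L\theta^{-1}k)|^2\,dS_1(k).$$

Then

$$\int\sum_TF_T\,d\theta\lesssim\int\sum_TT^dM(T|k|)\,dS_1(k)\lesssim\int|k|^{-d}\min(1,|k|^{-1/4})\,dS_1(k)<\infty .$$

Hence $F_T(\theta)\to0$ for almost every $\theta$. ∎

**Remarks.**

1. For the processes and windows considered in [5], one typical orientation therefore does as well as the average.
2. Regularity cannot be dropped from Theorem 3 or Theorem 4. This follows from Theorem 1(b), applied to cubes and to the strictly convex windows with $\beta\ge2$ in section 4.2.

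## 6. Orientationally-averaged number variance

Now let $\mu$ be Haar measure, so that $P$ is the spherical mean of $|\hat w|^2$. Theorem 1 gives the exact range of validity of the averaged test of [5]. Convex bodies lie in this range by the bound $P(\xi)\lesssim|\xi|^{-d-1}$ of Brandolini, Hofmann and Iosevich [17]. Convexity is not needed.

**Corollary 5.** *The orientationally-averaged test is equivalent to (1) for every window of finite perimeter that satisfies $s_W(B(x,r))\lesssim r^{d-1}$ for all $x$ and $r$. In particular, it is valid for every bounded Lipschitz domain. In every dimension $d\ge2$, it fails for some bounded open window.*

*Proof.* Let $\nu$ be a compactly supported positive measure with $\nu(B(x,r))\lesssim r^{d-1}$. Then

$$\int_{|u|=1}|\hat\nu(ru)|^2\,du\lesssim r^{-\beta}\qquad\text{for every }\beta<\frac{(d-1)^2}{d}=d-2+\frac1d .$$

This is due to Mattila [18] for $d=2$, and to Du and Zhang [19, Theorem 2.8] for $d\ge3$.

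Apply this to the positive and negative parts of each component of $n\,s_W$. By (5), $P(\xi)\lesssim|\xi|^{-d-1/(2d)}$. Thus $J(W,\mu)<\infty$.

For the counterexample, take rapidly increasing integers $T_j$. Choose disjoint open cubes $Q_j$ of side $\rho_j=T_j^{-1/d}$ in a bounded part of $\mathbb R^{d-1}$. Let $W$ be the union of the stacks of plates

$$W_j=Q_j\times\bigcup_{i=0}^{T_j-1}\Big(\frac i{T_j},\frac{i+1/2}{T_j}\Big).$$

Write $\xi=(\xi',\xi_d)$. If $|\xi|=T_j$, $\xi_d>0$ and $|\xi'|\le1/(4\rho_j)$, then $|\xi_d-T_j|\le1/16$. The product formula for the Fourier transform then gives $|\widehat{1_{W_j}}(\xi)|\gtrsim\rho_j^{d-1}$, with a constant independent of $j$.

These $\xi$ cover a fraction $\gtrsim(\rho_jT_j)^{1-d}$ of the sphere. The spherical mean of $|\widehat{1_{W_j}}|^2$ at radius $T_j$ is therefore $\gtrsim T_j^{-d+1/d}$.

If the sequence grows fast enough, the union of the earlier stacks has spherical mean at most $T_j^{-d}$ at this radius, by the first part of the proof. The later stacks can be made to have total volume at most $T_j^{-d}$. The triangle inequality in $L^2$ of the sphere then gives $T_j^dP(T_je_d)\to\infty$. Hence $J(W,\mu)=\infty$, and Theorem 1(b) applies. ∎

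## 7. Conclusions and discussion

One integral, $J(W,\mu)$, decides whether the local number variance detects hyperuniformity, for every bounded window and every way of averaging over orientations. If it is finite, the test works in all orientations. If it is infinite, a single ergodic process defeats the test in all orientations.

For convex windows in two and three dimensions, validity can be read off from cap volumes. For processes whose structure factor tends to zero, the valid planar convex windows are exactly the strictly convex ones. For these processes, almost every orientation of a convex window works in any dimension.

Two problems remain open here. For $d\ge4$ we have no purely geometric form of the condition $J(W)<\infty$, and the lens shows that cap volumes do not suffice. For $d\ge3$ we have not characterized the windows that are valid within the regular class alone.

## Appendix A. Proof of the maximal estimate (16)

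Maximal functions of this kind were studied by Randol and Svensson for smooth bodies [20, 21], and in [22] for arbitrary planar convex bodies. We need only a small power gain over $T^{-d}$.

The bound $M(T)\lesssim1$ is trivial, so let $T$ be large. Set $\ell=T^{-2/3}$ and $\tau=T^{-1/4}$. Below, $N$ is an arbitrarily large exponent.

**Step 1: approximation by half-spaces.** For $y\in\partial W$, let $R(y)$ be the radius of the largest ball in $W$ that contains $y$. Schütt and Werner [23, Lemma 4] proved that if $W$ contains a unit ball, then

$$s_W\{R\ge t\}\ge(1-t)^{d-1}s_W(\partial W)\qquad(0\le t\le1).$$

After scaling, $s_W\{R<t\}\lesssim t$ for any convex body.

Take a smooth partition of unity $\psi_j(x)=\psi(x/\ell-j)$, $j\in\mathbb Z^d$, with $\psi_j\ge0$ supported in $B^j=B(\ell j,d\ell)$.

If $B^j$ misses $\partial W$, let $H_j=\mathbb R^d$ when $B^j\subset W$, and $H_j=\emptyset$ otherwise.

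If $B^j$ meets $\partial W$, the doubled ball $2B^j$ has $s_W(2B^j)\gtrsim\ell^{d-1}$. Choose $y_j\in\partial W\cap2B^j$ at which $\min(1,\ell/R)$ is at most its average over $\partial W\cap 2B^j$. Let $H_j\supset W$ be a supporting half-space at $y_j$, with outer normal $n_j$. Comparison with the tangent ball gives

$$|B^j\cap H_j\setminus W|\lesssim\ell^d\min(1,\ell/R(y_j)).$$

Put $g=\sum\psi_j1_{H_j}$ and $E=w-g$. Then $|E|\le1$, and

$$\|E\|_2^2\le\|E\|_1\lesssim\ell\int\min(1,\ell/R)\,ds_W\lesssim\ell^2\log(1/\ell).\tag{A.1}$$

**Step 2: localization.** Fix $u$. Let $g_u$ be the sum of those boundary terms of $g$ for which $n_j$ is within $\tau$ of $u$ or $-u$.

Each other nonzero term can be integrated by parts along a unit vector $v$ that leaves $H_j$ invariant and satisfies $|v\cdot u|\ge\tau/2$. Its transform at $ru$ is $O(\ell^d(r\ell\tau)^{-N})$. There are $O(\ell^{-d})$ terms, and $T\ell\tau=T^{1/12}$. Therefore

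$$\hat g(ru)=\hat g_u(ru)+O(T^{-N})\qquad(T/2\le r\le4T).\tag{A.2}$$

If $|n_j-u|\le\tau$, then $0\le h(u)-u\cdot y_j\le\tau\operatorname{diam}W$, and similarly for $-u$. Since $\ell\le\tau$, the projection of $g_u$ onto the line $\mathbb Ru$ is supported in two intervals of length $O(\tau)$.

**Step 3: from averages to suprema.** Suppose $a$ is a function on $\mathbb R$ with $\|a\|_1\lesssim1$, supported in two intervals of length $O(\tau')$, where $\tau\le\tau'\le1$. A sum $\chi$ of at most two bumps equals one on these intervals and satisfies $|\hat\chi(s)|\lesssim\tau'(1+\tau'|s|)^{-N}$. From $\hat a=\hat a*\hat\chi$ and the Cauchy–Schwarz inequality,

$$\sup_{T\le r\le2T}|\hat a(r)|^2\lesssim\tau'\int_{T/2}^{4T}|\hat a(r)|^2\,dr+T^{-N}.$$

Apply this to the projection of $g_u$ with $\tau'=\tau$, and to that of $E$ with $\tau'=1$. Using (A.2) and $g=w-E$, we obtain

$$\sup_{T\le r\le2T}|\hat w(ru)|^2\lesssim\int_{T/2}^{4T}\big(\tau|\hat w(ru)|^2+|\hat E(ru)|^2\big)\,dr+T^{-N}.$$

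Integrate over $u$. Polar coordinates, (7) and (A.1) give

$$M(T)\lesssim T^{1-d}\big(\tau/T+\ell^2\log T\big)\lesssim T^{-d-1/4}.\qquad∎$$

## Appendix B. Square lattice and square windows at irrational angles

Let $W=[-1,1]^2$, and let the process be the randomly translated lattice $\mathbb Z^2$. The orientational average of the variance grows linearly, and Kim and Torquato [5, section 6] asked for an irrational angle at which the variance itself does so. We show that there is none, even for the moving average

$$\overline{\sigma^2}(L)=\frac1L\int_0^L\sigma^2(L';\theta)\,dL'.$$

The continued-fraction estimates used here are of a classical kind; see [24].

**Proposition 6.** *Let $\alpha=\tan\theta$ be irrational, and let $\gamma>0$. If $\overline{\sigma^2}(L)=O(L^\gamma)$, then*

$$\liminf_{L\to\infty}\frac{\overline{\sigma^2}(L)}{L^{2\gamma/(2+\gamma)}}<\infty .$$

*In particular, neither $\overline{\sigma^2}$ nor $\sigma^2$ has exact order $L^\gamma$ for any $\gamma>0$.*

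*Proof.* By symmetry we may take $0<\alpha<1$. For $n\in\mathbb Z^2$, put $x_n=(n_1+\alpha n_2)\cos\theta$ and $y_n=(n_2-\alpha n_1)\cos\theta$. Formula (3) reads

$$\sigma^2(L;\theta)=\frac1{\pi^4}\sum_{n\ne0}\frac{\sin^2(2\pi Lx_n)\,\sin^2(2\pi Ly_n)}{x_n^2\,y_n^2}.$$

Let $p_j/q_j$ be the convergents of $\alpha$, and let $\|\cdot\|$ denote distance to the nearest integer. We use the standard facts

$$|q_j\alpha-p_j|\asymp\frac1{q_{j+1}},\qquad q_{j+2}\ge2q_j,\qquad\|m\alpha\|>\frac1{2q_{j+1}}\quad(0<m<q_{j+1}).$$

For $n=(q_j,p_j)$ we have $x_n\asymp q_j$ and $|y_n|\asymp1/q_{j+1}$. The mean of the numerator over $0\le L\le1/|y_n|$ tends to $1/4$ as $j\to\infty$. This single term and the hypothesis give

$$(q_{j+1}/q_j)^2\lesssim\overline{\sigma^2}(1/|y_n|)\lesssim q_{j+1}^\gamma.\tag{B.1}$$

For an upper bound, the fourfold symmetry lets us restrict the sum to $|x_n|\ge|y_n|$. In that range $|x_n|\ge|n|/\sqrt2$. Summing over $n_2$ gives, for $L\ge1$,

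$$\sigma^2(L;\theta)\lesssim1+\sum_{m\ge1}m^{-2}\min(L,\|m\alpha\|^{-1})^2 .$$

Fix $K$, and split this sum into two kinds of ranges.

- For $q_j\le m<q_{j+1}$ with $j<K$, the points $m\alpha$ modulo one are $1/(2q_{j+1})$-separated from each other and from zero. This range contributes $\lesssim(q_{j+1}/q_j)^2$.
- For $iq_K\le m<(i+1)q_K$ with $i\ge1$, they are $1/(2q_K)$-separated from each other. This range contributes $\lesssim(iq_K)^{-2}(L^2+q_K^2)$.

By (B.1) and the geometric growth of $q_j$,

$$\sigma^2(L;\theta)\lesssim q_K^\gamma+(L/q_K)^2 .$$

The variance is bounded for $L\le1$. With $L_K=q_K^{1+\gamma/2}$, we conclude that

$$\overline{\sigma^2}(L_K)\lesssim q_K^\gamma=L_K^{2\gamma/(2+\gamma)}.\qquad∎$$

Thus a variance that is bounded by the perimeter at an irrational angle must fall to order $L^{2/3}$ or below at arbitrarily large sizes.
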